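\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\medskip \noindent {\bf Proof.}}{ \hfill $\square$ \medskip}
\numberwithin{equation}{section}
\def\Hs{{\cal H}}
\def\Ks{{\cal K}}
\def\Ns{{\cal N}}
\def\Rs{{\cal R}}
\def\Ws{{\cal W}}
\def\RR{{\mathbb R}}

\begin{document}
\title{The Space--Times Admitting Vacuum States \\ with Geometric Modular Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The condition of geometric modular action was designed to select vacuum states on arbitrary space--times. We ask on which globally hyperbolic space--times of dimension $d\geq 4$ it can be satisfied, with the modular conjugations acting as reflections about the edges of wedges which separate spacelike points. Neither homogeneity nor completeness nor any continuity of the family of wedges is assumed. If the reflections are isometries, the space--time must be, up to coverings, the product of a Minkowski or de Sitter space with a sphere, a Euclidean space or a hyperbolic space. If they are merely conformal, the same holds after a rescaling of the metric, unless the latter is conformally flat. Conversely, each of these products carries such a state. For simply connected space--times with isometric reflections, modular stability and the Reeh--Schlieder property leave only Minkowski and de Sitter space.
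\end{abstract}

\section{Introduction}

On a curved space--time there is in general no notion of energy by which a vacuum state could be recognized. Buchholz and Summers \cite{BS1}, later with Dreyer and Florig \cite{BDFS}, proposed to use modular theory instead. One considers the algebras of observables $\Rs(W)$ of a family $\Ws$ of wedge shaped regions which separates spacelike points. A state vector $\Omega$ is distinguished if the modular conjugations $J_W$ of the pairs $(\Rs(W),\Omega)$ permute these algebras. This condition of geometric modular action (CGMA) is complemented by a condition of modular stability (CMS), which replaces the spectrum condition. Both can be stated on any space--time.

In Minkowski space the proposal has been carried through \cite{BDFS,BS3}. There the conjugation $J_W$ acts as the reflection $\lambda_W$ about the edge of $W$,
\begin{equation} \label{covar}
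J_W \Rs(O) J_W = \Rs(\lambda_W O) \, ,
\end{equation}
and by the main result of \cite{BS3} the conjugations of a locally generated net yield a continuous representation of the Poincar\'e group. Related results are known for de Sitter space \cite{BDFS,BoBu} and anti-de Sitter space \cite{BFS}, and certain Robertson--Walker space--times were treated in \cite{BMS}, although with an action which is in general not induced by point transformations. On this basis it was suggested in \cite{BS3} that the method should apply to a large class of space--times.

The extent of this class has remained unknown. In the articles just mentioned the space--time is fixed in advance, and the later theory of wedges and standard subspaces, cf.\ \cite{MoNe}, starts from a given Lie group. For a single region it is known that a geometric modular flow must be conformal \cite{Sorce}, but this does not determine the space--time.

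In the present article the space--time is the unknown. We assume that it is globally hyperbolic, of dimension $d \geq 4$, and that (\ref{covar}) holds for some family of wedges separating spacelike points. The family may be countable. Our first result is that, if the reflections are isometries, the space--time is geodesically complete and coincides up to coverings with a product
\begin{equation} \label{model}
L \times \Sigma \, ,
\end{equation}
where $L$ is a Minkowski space, possibly one--dimensional, or a de Sitter space, and $\Sigma$ is a point, a round sphere, a Euclidean space or a hyperbolic space. The radii are arbitrary. We call these products model space--times. Since a net encodes at first only the causal structure, we also admit conformal reflections. We show that they are automatically isometries of a rescaled metric, unless the Weyl tensor vanishes identically.

Our second result is the converse: each model space--time carries a net and a state satisfying the CGMA. The list includes the Einstein and Nariai universes and the Kaluza--Klein spaces with spherical fibre. The third result shows that the CMS removes all simply connected examples of non--constant curvature. So Minkowski and de Sitter space, on which the two conditions were first tested, are in fact characterized by them.

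The geometric part of the problem has Riemannian relatives in the study of dissecting reflections \cite{AKLM}; the irreducible symmetric spaces admitting such a reflection were classified in \cite{NeOl}. The difficulty in our situation is that no transitive group is given and that Lorentzian reflections do not form compact sets. The wedges separating two nearby points may be boosted arbitrarily, so their reflections need not converge. We show that curvature prevents this degeneration along almost all light rays, and we treat the case of constant curvature by a causal argument.

In Section 2 we state our assumptions and derive some consequences of the separation property. Section 3 contains the geometric classification. In Section 4 we construct the states, prove the main theorems and indicate the cases which they do not cover.

\section{Wedges and reflections}

Throughout, $(M,g)$ is a smooth, connected, time oriented, globally hyperbolic space--time of dimension $d\geq4$ and signature $(-,+,\dots,+)$. We write $x \leq y$ for $y \in J^+(x)$, $x \ll y$ for $y \in I^+(x)$, and $J(S) = J^+(S) \cup J^-(S)$. Two sets are spacelike separated if neither meets the causal future of the other. For standard facts of Lorentzian geometry we refer to \cite{BEE,ON}.

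\subsection{Geometric modular action}

As in \cite{BMS,DLM}, we describe wedges by their edges.

\begin{definition}
An open set $W \subset M$ is a wedge if there are a nonempty, closed, acausal, spacelike submanifold $E$ of codimension two, called its edge, and an open set $W'$, spacelike separated from $W$, such that
$$ M \setminus J(E) = W \cup W' \, , \qquad E = \partial W \cap \partial W' \, . $$
A reflection about the edge of $W$ is a conformal involution $\lambda$ of $M$ which reverses the time orientation, has $E$ as its set of fixed points and maps $W$ onto $W'$. A family $\Ws$ of wedges is separating if it is stable under $W \mapsto W'$ and if for any spacelike separated points $x,y$ there is a $W \in \Ws$ with $x \in W$, $y \in W'$.
\end{definition}

The separation property is among the requirements on admissible families in \cite[Ch.\ III]{BDFS}. For a timelike two--plane $\Pi \subset T_pM$, let $\sigma_\Pi$ be the Lorentz transformation which equals $-1$ on $\Pi$ and $1$ on $\Pi^\perp$. The differential of a reflection at a point of its edge is $\sigma_\Pi$, where $\Pi$ is the normal plane of the edge.

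Let $O \mapsto \Rs(O)$ be an isotonous net of von Neumann algebras on a Hilbert space $\Hs$, indexed by the open subsets of $M$, such that the algebras of spacelike separated regions commute. We say that the net and a unit vector $\Omega$ satisfy the CGMA if there is a separating family $\Ws$ with the following properties.
\begin{enumerate}
\item[(a)] The map $W \mapsto \Rs(W)$ is injective on $\Ws$, and $\Omega$ is cyclic and separating for each $\Rs(W)$.
\item[(b)] For each $W \in \Ws$ there is a reflection $\lambda_W$ about its edge which permutes $\Ws$ and satisfies (\ref{covar}) for all $O$.
\end{enumerate}

Condition (b) is stated in the sharp form in which it was derived for the wedge algebras of Minkowski space in \cite{BDFS}. It can be obtained from less specific assumptions in general, too. If commutativity of the algebras characterizes spacelike separation, any homeomorphism implemented by $J_W$ preserves this relation and is therefore conformal \cite{Mal}. That it fixes the edge follows if correlations are concentrated at coinciding points, cf.\ \cite{SuWe}. To make this precise, put $\omega = \langle \Omega, \, \cdot \ \Omega \rangle$ and let $c(O_1,O_2)$ be the supremum of $|\omega(AB) - \omega(A)\omega(B)|$ over the unit balls of $\Rs(O_1)$ and $\Rs(O_2)$.

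\begin{prop}
Assume (a) and wedge duality, $\Rs(W)' = \Rs(W')$ for $W \in \Ws$. For a given $W \in \Ws$, let $J_W$ implement on the net a conformal map $\lambda$ which reverses the time orientation and permutes $\Ws$. Suppose that, whenever neighborhoods $U,V$ shrink to two distinct points of the edge of $W$, the number $c(U,V)$ tends to $0$, whereas $c(U \cap W, W')$ does not. Then $\lambda$ is a reflection about the edge of $W$.
\end{prop}

\begin{proof}
By duality and injectivity, $\lambda$ exchanges $W$ and $W'$, hence preserves their edge $E$. Likewise $\lambda^2$ fixes each element of $\Ws$. The spacelike complement of a point $z$ is the union of all $W_1'$ with $z \in W_1 \in \Ws$. So $z$ and $\lambda^2 z$ have the same spacelike complement and coincide.

Let $A \in \Rs(U \cap W)$ and $B \in \Rs(W')$ be contractions, let $A_0 = A - \omega(A)1$, and let $\Delta$ be the modular operator of $(\Rs(W),\Omega)$. Since $\|\Delta^{-1/4} B^* \Omega\| \leq 1$,
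$$ |\omega(BA_0)|^2 \leq \| \Delta^{1/4} A_0 \Omega \|^2 = \omega(A_0^* \, J_W A_0^* J_W) \leq c(U,\lambda U) \, . $$
Thus $c(U \cap W,W')^2 \leq c(U,\lambda U)$, so $\lambda$ cannot move a point of $E$. Any fixed point of $\lambda$ lies outside $W \cup W'$, hence in $J^+(E) \cap J^-(E) = E$.
\end{proof}

\subsection{Consequences of the separation property}

From here to the end of Section 3 we fix a separating family $\Ws$ and a reflection about the edge of each of its members. The words wedge, edge and reflection refer to these data.

\begin{lemma} \label{causal}
Let $W$ be a wedge with edge $E$ and reflection $\lambda$.
\begin{itemize}
\item[(1)] $J^+(E) = \{ z \mid \lambda z \leq z\}$ and $J^-(E) = \{ z \mid z \leq \lambda z \}$. These sets are closed and intersect in $E$.
\item[(2)] Every inextendible causal curve meets exactly one of the sets $W$, $W'$, $E$.
\item[(3)] Let $x \in W$, $y \in W'$, and let $c_s$, $0 \leq s \leq 1$, be a continuous family of causal curves from $J^-(x) \cap J^-(y)$ to $J^+(x) \cap J^+(y)$ such that $c_0$ passes through $x$ and $c_1$ through $y$. Then some $c_s$ meets $E$.
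\end{itemize}
\end{lemma}

\begin{proof}
(1) If $e \leq z$ with $e \in E$, then $\lambda z \leq e \leq z$. Conversely, let $\lambda z \leq z$. Then $z \notin W \cup W'$, so $z \in J(E)$; and if $z \in J^-(E)$, then $z \leq \lambda z \leq z$, so $z \in E$. The past is treated in the same way. The remaining assertions hold because $\leq$ is a closed partial order.

(2) No causal curve meets two of the three sets. A curve meeting none of them lies, by (1) and connectedness, in one of the sets $J^\pm(E) \setminus E$, say in $J^+(E)$. For a Cauchy time function $t$ one then has $t(\lambda z) \leq t(z)$ along the curve. But if $z$ runs to the past along an inextendible curve, $t(z) \to -\infty$ and $t(\lambda z) \to +\infty$.

(3) A point in $J^+(x) \cap J^+(y)$ lies neither in $W \cup W'$ nor in $J^-(E)$, hence in $J^+(E)$, and similarly for the past. So if no $c_s$ meets $E$, each meets exactly one of $W$, $W'$. This splits $[0,1]$ into two nonempty open sets, which is impossible.
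\end{proof}

We use (3) as follows. Take a chart about $p \in M$ in which $\partial_0$ is timelike, and let $x \in W$, $y \in W'$ lie within a small coordinate distance $\delta$ of $p$. The segments in the direction $\partial_0$ of length $N\delta$, centered on the straight line from $x$ to $y$, form a family as in (3), with $N$ depending only on the chart and on $p$. Hence {\it the edge of $W$ meets the strip swept out by these segments}. In particular, the union of all edges is dense in $M$.

\begin{lemma} \label{nofield}
Let $O \subset M$ be open and nonempty.
\begin{itemize}
\item[(1)] No nowhere vanishing smooth vector field on $O$ is tangent to all edges.
\item[(2)] There is no smooth null vector field $k$ on $O$ which is normal to all edges, has an integrable orthogonal distribution $k^\perp$, and has integral curves which are inextendible in $M$.
\end{itemize}
\end{lemma}

\begin{proof}
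(1) Such a field is spacelike at a point $x \in O$ lying on an edge. Choose a chart about $x$ in which it equals $\partial_1$ and $\partial_0$ is timelike, and let $y$ be a nearby point on the $\partial_1$--line through $x$. The edge of a wedge separating $x$ and $y$ meets the above strip. Being closed and tangent to $\partial_1$, it then also meets the $\partial_0$--line through $x$. This contradicts $x \notin J(E)$.

(2) A leaf of $k^\perp$ contains spacelike separated points $x,y$. Let $x \in W$, $y \in W'$. By Lemma \ref{causal}(2), the leaf splits into three disjoint sets, according to whether the integral curve of $k$ through a point meets $W$, $W'$ or $E$. The first two are open in the leaf. So is the third: near a point where it meets the leaf, $E$ is contained in the leaf and is a hypersurface of it, transversal to $k$. As leaves are connected, this is a contradiction.
\end{proof}

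The next lemma shows that every light ray is approximately normal to an edge at any prescribed point.

\begin{lemma} \label{direction}
Let $M_0 \subset M$ be open and invariant under all reflections, and let these be isometries of a metric $g_0$ on $M_0$ which is conformal to $g$. For every null vector $\ell$ at $p \in M_0$ there are edges $E_j$, points $e_j \in E_j$ and null normals $n_j$ of $E_j$ at $e_j$ such that $e_j \to p$ and $n_j \to \ell$.
\end{lemma}

\begin{proof}
We may take $\ell$ future directed. We work with $g_0$, in normal coordinates on a convex neighborhood $U$ of $p=0$, and denote the Euclidean norm by $|\cdot|$. By strong causality there is a smaller neighborhood $U_1$, two points of which are causally related in $M$ if and only if the geodesic joining them in $U$ is causal. Fix $s>0$ such that $\exp_e v \in U_1$ for $|v| \leq s$ and all $e$ near $p$.

Choose spacelike vectors $v_j \to \ell$ and numbers $\delta_j \downarrow 0$, put $y_j = \delta_j v_j$, and take wedges with $p \in W_j$, $y_j \in W_j'$. Their edges contain points $e_j = O(\delta_j)$. We omit the index $j$ for the moment. If $v$ is a spacelike normal of the edge at $e$ with $|v| \leq s$, the reflection exchanges the spacelike separated points $\exp_e (\pm v)$. By Lemma \ref{causal}(1) they lie in $W \cup W'$. These vectors $v$ form two convex sets which are exchanged by $v \mapsto -v$. So $\exp_e$ maps one of them into $W$ and the other into $W'$. Let $n$ be the future directed null vector of norm $s$ in the boundary of the second set. Then
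$$ z^+ \doteq \exp_e n \in \overline{W'} \, , \qquad z^- \doteq \exp_e (-n) \in \overline{W} \, , $$
so neither $p,z^+$ nor $y,z^-$ are timelike separated. The squared geodesic interval $\Gamma(x,z)$ is smooth on $U \times U$, its gradient in $x$ is $-2\exp_x^{-1} z$, and $\Gamma(e,z^\pm) = 0$. Hence, uniformly in $j$,
\begin{align*}
0 \leq \Gamma(p,z^+) & = -2 g_0(n,p-e) + O(\delta^2) \, , \\
0 \leq \Gamma(y,z^-) & = 2 g_0(n,y-e) + O(\delta^2) \, .
\end{align*}
Adding these inequalities gives $g_0(n_j,v_j) \geq -O(\delta_j)$. Any limit point $n$ of the $n_j$ is thus a future directed null vector with $g_0(n,\ell) \geq 0$, hence a positive multiple of $\ell$. It remains to rescale the $n_j$.
\end{proof}

\section{Space--times with a separating family of reflections}

\subsection{Non--constant curvature}

In order to treat isometric and conformal reflections together, we consider a continuous function $\varphi \geq 0$ on $M$ which is smooth on $M_0 = \{\varphi > 0\}$. We assume that all reflections preserve $M_0$ and are isometries of $g_0 = \varphi^2 g$. The case of isometries is $\varphi = 1$. In this subsection all metric notions refer to $g_0$, and $R$ is its curvature tensor.

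Suppose that there are points of $M_0$ at which the sectional curvature is not constant, and let $M_1$ be a component of the open set of these points. Every reflection with a fixed point in $M_1$ preserves $M_1$. Let $G$ be the closure of the group generated by these reflections in the Lie group of isometries of $M_1$. We regard the stability group $H_p \subset G$ of $p \in M_1$ as a closed group of Lorentz transformations of $T_pM$.

\begin{lemma} \label{limit}
For each $p \in M_1$ there is an open dense set $\Ns_p$ of null vectors at $p$, each of which lies in a timelike plane $\Pi$ with $\sigma_\Pi \in H_p$. The group $G$ acts transitively on $M_1$.
\end{lemma}

\begin{proof}
For a null vector $\ell$, let $R_\ell$ be the form $(v,w) \mapsto R(\ell,v,\ell,w)$ on $\ell^\perp$. If $R_\ell = 0$ for all null vectors at a point, the sectional curvature is constant there \cite{DaNo}. So for $p \in M_1$ the set $\Ns_p \doteq \{ \ell \mid R_\ell \neq 0\}$ is the complement of a proper algebraic subset of the null cone. It is therefore open and dense.

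Given $\ell \in \Ns_p$, choose $E_j$, $e_j$ as in Lemma \ref{direction}, with reflections $\lambda_j$. For a subsequence, the normal planes $\Pi_j$ at $e_j$ converge to a plane $\Pi \ni \ell$. Since $R$ is invariant under $\sigma_{\Pi_j}$ at $e_j$, it vanishes whenever an odd number of its arguments lie in $\Pi_j$ and the others in $\Pi_j^\perp$. By continuity the same holds for $\Pi$.

Suppose that $\Pi$ is degenerate. Then $\ell \in \Pi \cap \Pi^\perp$ and $\Pi + \Pi^\perp = \ell^\perp$. For $v,w \in \Pi \cup \Pi^\perp$, each entry $\ell$ in $R(\ell,v,\ell,w)$ may be counted as a member of either subspace. So this expression vanishes and $R_\ell = 0$, a contradiction. Hence $\Pi$ is timelike and $\sigma_{\Pi_j} \to \sigma_\Pi$. Near $p$ the maps $\lambda_j = \exp_{e_j} \circ \, \sigma_{\Pi_j} \circ \exp_{e_j}^{-1}$ thus converge, together with their derivatives. The isometry group is embedded in the frame bundle as a closed orbit \cite[Ch.\ I]{Kob}. Consequently the $\lambda_j$ converge in $G$, and $\sigma_\Pi \in H_p$.

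Let $\gamma$ be the geodesic with $\dot\gamma(0) = \ell$. For small $s$ one has $\dot\gamma(s) \in \Ns_{\gamma(s)}$, so some element of $G$ reverses $\gamma$ about $\gamma(s)$ and maps $p$ to $\gamma(2s)$. Thus all $\ell \in \Ns_p$ are tangent to the orbit $Gp$. They span $T_pM$, so all orbits are open, and the connected set $M_1$ is a single orbit.
\end{proof}

For a non--null vector $u$, let $r_u$ denote the linear reflection in the hyperplane $u^\perp$.

\begin{lemma} \label{isotropy}
For $p \in M_1$, one of the following statements holds.
\begin{itemize}
\item[(A)] $H_p$ preserves a proper subspace $V$ containing timelike vectors, and $r_u r_w \in H_p$ for all timelike $u \in V$ and all nonzero $w \in V^\perp$.
\item[(B)] $H_p$ preserves a null line $\RR k$, and $\sigma_\Pi \in H_p$ for all timelike planes $\Pi \ni k$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $Q \supset H_p$ of all Lorentz transformations preserving $R$ at $p$ is algebraic and does not contain the identity component of the Lorentz group. We claim that it has a proper nonzero invariant subspace. If its unipotent radical is nontrivial, the fixed space of that radical is such a subspace. Otherwise $Q$ is stable under transposition in a suitable Lorentz frame $e_0, \dots, e_{d-1}$ \cite{Mos}. It is then generated by its orthogonal elements, which preserve $\RR e_0$, and by the boosts in the directions of a subspace $B \subset e_0^\perp$ which is invariant under these elements. So $\RR e_0 + B$ is invariant. It is proper, since the set of all boosts generates the identity component of the Lorentz group.

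If the invariant subspace is degenerate, its radical $\RR k$ is an invariant null line. The null eigenvectors of $\sigma_\Pi$ lie in $\Pi$, so all planes in Lemma \ref{limit} contain $k$. They are therefore dense among the timelike planes containing $k$, and (B) follows because $H_p$ is closed.

Otherwise the subspace or its orthogonal complement contains timelike vectors; call it $V$. Let $\ell = u + w \in \Ns_p$ with $u \in V$ and $0 \neq w \in V^\perp$. Since the corresponding $\sigma_\Pi$ preserves $V$, the plane $\Pi$ is spanned by $u$ and $w$, and $\sigma_\Pi = r_u r_w$. Such $\ell$ are dense in the null cone, which gives (A).
\end{proof}

\begin{prop} \label{product}
Under the assumptions of this subsection $M_1 = M$, and $(M,g_0)$ is geodesically complete. Its universal covering is that of a model space--time, and all reflections preserve the distributions tangent to the two factors.
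\end{prop}

\begin{proof}
We first study $M_1$ in the two cases of Lemma \ref{isotropy}.

In case (A), $V$ extends to a $G$--invariant distribution on $M_1$. Let $P$ be the orthogonal projection onto it. The tensor $\nabla P$ has rank three and is invariant under $H_p$. Products of the elements $r_u r_w$ exhaust $SO_0(V) \times SO(V^\perp)$, so $\nabla P$ is also invariant under the complexification of this group. In an orthonormal basis adapted to $V$, the complexified group and one element $r_u r_w$ generate all changes of an even number of signs. Now in any triple of indices some index occurs an odd number of times and, as $d \geq 4$, another one does not occur. Changing these two signs shows that the corresponding component vanishes. Hence $\nabla P = 0$, and $M_1$ is locally a product. The factors have constant curvature, by the invariance under $SO_0(V) \times SO(V^\perp)$ and the transitivity of $G$.

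Given $v \in T_pM$, there is a Killing field $X$ in the Lie algebra of $G$ with $X_p = v$. Its flow preserves the parallel tensor $P$, so $\nabla X$ commutes with $P$. Subtracting an element of the Lie algebra of $H_p$, we may thus assume $\nabla X = 0$ at $p$. This equation persists along the flow line through $p$, which is therefore a complete geodesic. So $M_1$ is geodesically complete.

In case (B), $\RR k$ extends to a smooth $G$--invariant line field, spanned by a null vector field $k$. Each null vector lies in a timelike plane containing $k$. So each null geodesic can be reversed about any of its points by an element of $G$, and is therefore complete. Let $\theta = g_0(k, \cdot \,)$. The element of $G$ with differential $\sigma_\Pi$ at $p$ multiplies $\theta$ by a function with value $-1$ at $p$, and it fixes the vectors in $\Pi^\perp \subset \ker \theta$. It follows that $d\theta$ vanishes on $\Pi^\perp$. Since $d \geq 4$, every two--plane in $k^\perp$ not containing $k$ lies in some $\Pi^\perp$. Hence $d\theta$ vanishes on $k^\perp$, and $k^\perp$ is integrable.

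In both cases the null geodesics of $(M_1,g_0)$ are complete. If a null geodesic of $g$, with affine parameter $s$, left $M_1$, it would do so after a finite interval of the $g_0$--affine parameter $\int \varphi^2 ds$. So $M_1$ contains every null geodesic which it meets. Any two points of $M$ are joined by a broken null geodesic, whence $M_1 = M$. In particular, all reflections belong to $G$.

In case (B) they preserve $\RR k$, so $k$ is normal to all edges, contradicting Lemma \ref{nofield}(2). So (A) holds. By the theorem of de Rham and Wu \cite{Wu}, the universal covering of $M$ is the product of a Lorentzian and a Riemannian manifold, both complete, simply connected and of constant curvature. The Lorentzian factor inherits global hyperbolicity, which excludes the covering of anti-de Sitter space.
\end{proof}

\subsection{Constant curvature}

If the curvature is constant, the preceding argument gives no control of the limits of reflections. But now only the completeness of $M$ is in question.

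\begin{prop} \label{constant}
If $g$ has constant curvature $\kappa$ and all reflections are isometries, then $\kappa \geq 0$ and $M$ is geodesically complete.
\end{prop}

\begin{proof}
Let $\tau^\pm(z)$ be the supremum of the Lorentzian distances between $z$ and the points of $J^\pm(z)$. If $\kappa<0$, these numbers are finite, since distances are realized by geodesics without interior conjugate points. On an edge one has $\tau^+ = \tau^-$. Edges being dense, there are points $e_1 \ll e_2$ on edges, and
$$ \tau^+(e_1) > \tau^+(e_2) = \tau^-(e_2) > \tau^-(e_1) = \tau^+(e_1) \, , $$
which is absurd. So $\kappa \geq 0$.

For a future directed null vector $v$, let $[0,b(v))$ be the maximal forward domain of its geodesic. We show that $b$ is unbounded on every nonempty open set of such vectors. Otherwise let $\beta < \infty$ be its supremum on this set, and choose an element $v$ and a number $s$ with $\beta/2 < s < b(v)$. Let $\Phi$ be the geodesic flow. By Lemma \ref{direction} there is a null normal $n$ of an edge so close to $\Phi_s v$ that $\Phi_{-s} n$ exists and lies in the given set. The geodesic with initial vector $n$ is defined on $[-s,0]$, hence by reflection on $[-s,s]$. So $b(\Phi_{-s} n) > 2s > \beta$, a contradiction.

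We pass to the universal covering $\widetilde M$, which is again globally hyperbolic. There is a local isometry $D: \widetilde M \to L$ into $d$--dimensional Minkowski or de Sitter space. We claim that {\it if $p \leq z$, every causal curve from $Dp$ to $Dz$ lifts to a curve from $p$ to $z$}. Indeed, $J^+(Dp)$ lies in a chart which maps it conformally into Minkowski space or into a half--space of it. Linear interpolation in this chart deforms the image of a causal curve from $p$ to $z$ into the given curve through causal curves. The lifts from $p$ to $z$ of these curves stay in the compact set $J^+(p) \cap J^-(z)$, at whose points $D$ has local inverses on balls of a fixed radius. So the lifting can be continued along the deformation in steps of fixed size.

Now let $\gamma$ be a future directed null geodesic from $p$, let $\bar\gamma$ be the complete geodesic in $L$ extending $D\gamma$, and let $s>0$. Shifting $\bar\gamma([0,s])$ slightly in the time direction of the chart, one obtains a null geodesic segment ending in $I^+(\bar\gamma(s))$, whose initial vector is the image of a null vector at a point of $I^+(p)$. These properties are stable under small changes of that vector. By the second paragraph, we may therefore assume that the whole segment lifts to $\widetilde M$. Its endpoint $z$ satisfies $p \leq z$ and $\bar\gamma(s) \ll Dz$. By the claim, $\bar\gamma([0,s])$ lifts, so $\gamma$ is defined on $[0,s]$. The same argument applies to the past. Hence all null geodesics are complete.

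Finally, consider a non--null geodesic segment in $L$ starting at $Dp$, of length at most $\kappa^{-1/2}$ (of any length if $\kappa = 0$). It lies in a totally geodesic timelike surface. Within this surface its points are the endpoints of a continuous family of broken null geodesics with two legs, issuing from $Dp$ and beginning with the constant one. These lift to $\widetilde M$, and their endpoints lift the segment. As the admissible length does not depend on $p$, all geodesics are complete.
\end{proof}

\subsection{Conformal reflections}

\begin{prop} \label{conformal}
If the Weyl tensor $C$ of $g$ does not vanish identically, there is a metric on $M$, conformal to $g$, for which all reflections are isometries.
\end{prop}

\begin{proof}
Suppose first that some Lorentz invariant homogeneous polynomial $I$ in $C$, of degree $r \geq 1$, does not vanish identically on $M$. Put $\varphi = |I|^{1/2r}$. Then $\varphi^2 g$ depends only on the conformal class of $g$, so it is preserved by all reflections. Its curvature is nowhere constant on $\{\varphi > 0\}$. By Proposition \ref{product} this set is all of $M$, proving the assertion.

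It remains to exclude the case where all these invariants vanish, although $O \doteq \{ C \neq 0 \}$ is not empty. By the Hilbert--Mumford criterion over the reals \cite{Bir,Kem}, at each point of $O$ the tensor $C$ is then contracted to $0$ by a one--parameter group of boosts. Thus there is a null frame $k,n,e_2,\dots,e_{d-1}$ such that $k$ occurs more often than $n$ in each term of the expansion of $C$. This property depends only on the line $\RR k$. It determines this line, for a second such line could be taken as $\RR n$.

At a point of an edge, the reflection preserves $C$ and hence $\RR k$. So $k$ is normal to the edge, and we may take for $n$ the other null normal. The terms of $C$ in which $k$ occurs exactly once more than $n$ are odd under the reflection and must vanish. This leaves
\begin{equation} \label{typeN}
C_{abcd} = \theta_a \theta_c \Psi_{bd} - \theta_b \theta_c \Psi_{ad} - \theta_a \theta_d \Psi_{bc} + \theta_b \theta_d \Psi_{ac} \, ,
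\end{equation}
where $\theta = g(k,\cdot\,)$, and $\Psi$ is symmetric with $\Psi(k,\cdot\,) = 0$. The tensors of this form constitute a closed set and the edges are dense, so (\ref{typeN}) holds throughout $O$. Consequently
\begin{equation} \label{bel}
C_{aebf} \, C_c{}^e{}_d{}^f = \Psi_{ef} \Psi^{ef} \, \theta_a \theta_b \theta_c \theta_d \, , \qquad \Psi_{ef} \Psi^{ef} > 0 \, .
\end{equation}
We choose $k$ future directed and normalize it by $\Psi_{ef}\Psi^{ef} = 1$. The left hand side of (\ref{bel}) is smooth and conformally invariant. So $\theta$ is smooth on $O$, and $\lambda^* \theta = -\theta$ for every reflection $\lambda$. Therefore $d\theta$ vanishes both on the normal plane $\Pi$ and on the tangent space $\Pi^\perp$ of any edge.

One has $g(\nabla_k k, \cdot\,) = d\theta(k,\cdot\,)$. Since $k \in \Pi$, the field $\nabla_k k$ is tangent to all edges, so it vanishes by Lemma \ref{nofield}(1). Hence $d\theta$ vanishes on $k^\perp = \RR k + \Pi^\perp$ at the points of the edges, and by continuity on $k^\perp$ everywhere in $O$. So $k^\perp$ is integrable. Moreover, the integral curves of $k$ are affinely parametrized geodesics. If a maximal one had an endpoint in $M$, then $k$ would have a nonzero limit there, and by (\ref{bel}) this point would belong to $O$. So these curves are inextendible in $M$, contradicting Lemma \ref{nofield}(2).
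\end{proof}

\section{Modular action and vacuum states}

We turn to the converse problem. Let $M = L \times \Sigma$ be a model space--time. It contains two kinds of wedges.

If $\dim L \geq 2$, the wedges of the first kind are the sets $W_L \times \Sigma$, where $W_L$ is one of the usual wedges of Minkowski or de Sitter space. Their reflections act only on $L$.

If $\dim \Sigma \geq 1$, let $S_L$ be a totally geodesic Cauchy surface of $L$ and $T$ the signed proper time from $S_L$. Let $\rho$ be the signed distance in $\Sigma$ from a mirror, that is, from an equator or a hyperplane. Along causal curves one has $|d\rho| \leq |dT|$, and the causal future of $\{T = \rho = 0\}$ is $\{T \geq |\rho|\}$. Hence
\begin{equation} \label{second}
W = \{ \rho > |T| \}
\end{equation}
is a wedge, said to be of the second kind. Its reflection is the product of the reflections in $S_L$ and in the mirror.

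The family $\Ws$ of all these wedges is permuted by the reflections, and it is separating. To see the latter, let $(a,b)$ and $(a',b')$ be spacelike separated. If $a,a'$ are spacelike separated in $L$, a wedge of the first kind separates the two points. Otherwise the Lorentzian distance of $a,a'$ is smaller than the distance $\delta$ of $b,b'$. Choose the mirror with $\rho(b) = -\rho(b') = \delta/2$, and choose $S_L$ such that $|T(a)|, |T(a')| < \delta/2$. For timelike separated $a,a'$ their bisector will do, and in the remaining case a sufficiently boosted surface through $a$.

\begin{prop} \label{exist}
On every model space--time, the net of the free scalar field of mass $\mu > 0$ and its Euclidean vacuum satisfy the CGMA with respect to $\Ws$.
\end{prop}

\begin{proof}
We identify $S_L$ with a hyperplane, respectively an equator, in the Euclidean space or sphere corresponding to $L$. Let $X$ be the product of one open half of that space with $\Sigma$. Its boundary $S = S_L \times \Sigma$ is a Cauchy surface of $M$. The closed form
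\begin{equation} \label{form}
q(f) = \inf \Big\{ \int_X \big( |\nabla u|^2 + \mu^2 |u|^2 \big) \ \Big| \ u \in H^1(X), \ u|_S = f \Big\}
\end{equation}
defines a positive operator $h$ on $L^2(S)$ with bounded inverse. A real solution of the Klein--Gordon equation with compactly supported Cauchy data $(f,f')$ is represented by the vector $h^{1/2} f + i h^{-1/2} f'$. The algebra $\Rs(O)$ is generated by the Weyl operators, on the Fock space over $L^2(S)$, of the solutions obtained from test functions in $O$, and $\Omega$ is the Fock vacuum. The spectral decomposition of the Laplacian of $\Sigma$ exhibits this structure as a direct integral of the one--particle structures of the Minkowski, respectively Bunch--Davies, vacua on $L$ with masses at least $\mu$; cf.\ \cite{BrMo} for the latter. So the isometries of $L$ and of $\Sigma$ are implemented by (anti)unitary operators which fix $\Omega$.

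By this covariance it suffices to consider a wedge $W$ which is the causal development of one half $S_+$ of $S$. Here $S_+$ is bounded by the mirror of an isometric reflection $r$ of $X$, acting in the first or the second factor. The reflection $\lambda_W$ acts on $L^2(S)$ by $j_0 \psi = \overline{\psi \circ r}$.

We identify the even and the odd subspace of $L^2(S)$ with $L^2(S_+)$. The restrictions $q_N$, $q_D$ of $q$ to these subspaces are given by (\ref{form}) with $X$ replaced by its half adjacent to $S_+$, where $u$ is unrestricted, respectively zero, on the mirror. Hence $q_N \leq q_D$. (This is the comparison of Neumann and Dirichlet conditions familiar from proofs of reflection positivity \cite{GlJa,JaRi}.) If $h_N$, $h_D$ are the corresponding operators,
$$ A \doteq h_N^{1/2} h_D^{-1/2} $$
is therefore a contraction on the real space $L^2_\RR(S_+)$, and $A^* h_N^{-1/2} = h_D^{-1/2}$.

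Moreover, $1 - A^*A$ is injective. For if $q_N(f) = q_D(f)$, the minimizer $u$ of the Dirichlet problem also solves the Neumann problem. Its extension by zero across the mirror is then a weak solution of $(-\nabla^2 + \mu^2) u = 0$ on the connected analytic manifold $X$. So $u = 0$ and $f = 0$.

The algebra $\Rs(W)$ is the second quantization of the closed real subspace $\Ks$ generated by Cauchy data in $C_c^\infty(S_+)$. This space of functions is dense in $L^2(S_+)$. It is also a form core for $q_D$, since $H^1$--functions vanishing on the mirror can be approximated by smooth functions of compact support vanishing near it. In terms of even and odd components we thus have
\begin{equation} \label{graph}
\Ks = \{ (A\xi + i\eta, \ \xi + i A^* \eta) \mid \xi,\eta \in L^2_\RR(S_+) \} \, .
\end{equation}
Put $j = -j_0$, so that $j(\psi_1,\psi_2) = (-\bar\psi_1,\bar\psi_2)$. From (\ref{graph}) one reads off that the symplectic complement of $\Ks$ is
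$$ \Ks' = \{ (-A\xi + i\eta, \ \xi - iA^*\eta) \mid \xi,\eta \in L^2_\RR(S_+) \} = j \Ks \, . $$
If the vector with parameters $\xi,\eta$ equals $i$ times the vector with parameters $\xi',\eta'$, then $\eta = A\xi'$, $A^*A\xi = \xi$ and $A^*A\xi' = \xi'$, so it is zero. Hence $\Ks \cap i\Ks = \{0\}$. The same follows for $\Ks' = j\Ks$, so $\Ks$ is a standard subspace. Finally, for $\psi \in \Ks$,
$$ \langle \psi, j\psi \rangle = \|\xi\|^2 - \|A\xi\|^2 + \|\eta\|^2 - \|A^*\eta\|^2 \geq 0 \, . $$
This positivity and the relation $j\Ks = \Ks'$ characterize $j$ as the modular conjugation of $\Ks$ \cite{RvD}. So $\Omega$ is cyclic and separating for $\Rs(W)$, and $J_W$ is the second quantization of $j$ \cite{EcOs}. Being antilinear, $J_W$ transforms the Weyl operator of $\psi$ into that of $-j\psi = j_0 \psi$. This proves (\ref{covar}).

If two wedges have the same algebra, their conjugations and hence their reflections coincide. So the wedges are equal or complementary. The second case is excluded because $\Rs(W)$ is not abelian.
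\end{proof}

We can now state the main result.

\begin{theorem} \label{main}
Let $(M,g)$ be a globally hyperbolic space--time of dimension $d \geq 4$ which carries a net and a state satisfying the CGMA, i.e.\ conditions (a) and (b).
\begin{itemize}
\item[(1)] If the reflections are isometries, $M$ is geodesically complete, and its universal covering is isometric to that of a model space--time $L \times \Sigma$.
\item[(2)] If $g$ is not conformally flat, the reflections are isometries of a conformally equivalent metric, to which (1) applies.
\end{itemize}
Conversely, every model space--time carries a net and a state satisfying the CGMA with isometric reflections.
\end{theorem}

\begin{proof}
If the sectional curvature is constant at each point, it is constant on $M$ by Schur's lemma, and (1) follows from Proposition \ref{constant}. Otherwise (1) follows from Proposition \ref{product} with $\varphi = 1$. Statement (2) is Proposition \ref{conformal}, and the converse is Proposition \ref{exist}.
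\end{proof}

In four dimensions the model space--times are, up to coverings and the choice of radii,
\begin{gather*}
\RR^{1,3}, \quad dS_4, \quad \RR \times S^3, \quad \RR \times H^3, \quad dS_3 \times \RR, \\
\RR^{1,1} \times S^2, \quad \RR^{1,1} \times H^2, \quad dS_2 \times \RR^2, \quad dS_2 \times S^2, \quad dS_2 \times H^2 .
\end{gather*}
The only solutions of the vacuum Einstein equations with cosmological constant among them are Minkowski space, de Sitter space and the Nariai universe. The Schwarzschild and Kerr metrics are neither conformally flat nor locally conformally homogeneous. So no globally hyperbolic portion of these space--times admits a state satisfying (a) and (b), whatever the theory and the choice of wedges.

It remains to impose the stability condition of \cite{BDFS,BS3}, which reads as follows.
\begin{enumerate}
\item[(c)] For each $W \in \Ws$, the modular unitaries $\Delta_W^{it}$, $t \in \RR$, are finite products of the conjugations $J_{W_1}$, $W_1 \in \Ws$.
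\end{enumerate}

\begin{theorem} \label{stable}
In the situation of Theorem \ref{main}, let $M$ be simply connected, let $\Omega$ be cyclic for the algebras of all nonempty open regions, and let the CMS, i.e.\ condition (c), hold. Then $M$ is conformally flat. If the reflections are isometries, $M$ is Minkowski space or de Sitter space.
\end{theorem}

\begin{proof}
By Theorem \ref{main} it suffices to exclude that the reflections are isometries of a metric of non--constant curvature. In that case $M$ is the universal covering of a model space--time, and the reflections preserve its two factors, which both have positive dimension (Proposition \ref{product}). By Lemma \ref{direction}, the edge of some $W \in \Ws$ has a null normal which is not tangent to the Lorentzian factor. The differential of $\lambda_W$ at that point has the form $r_u r_w$ of Lemma \ref{isotropy}(A). An isometry is determined by its differential at one point, so $W$ has the form (\ref{second}).

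By (b) and (c), $\Delta_W^{it}$ implements a product of reflections. By (a) this isometry maps $W$ onto itself. It therefore preserves the edge $\{T = \rho = 0\}$ and the functions $|T|$ and $\rho$. For small $\varepsilon > 0$ consider the nonempty open subsets
$$ O_1 = \{ \rho > |T| + \varepsilon \} \, , \qquad O_2 = \{ |T| < \rho < \varepsilon - |T| \} $$
of $W$. They are spacelike separated, because $|d\rho| \leq |dT|$ along causal curves. The algebra $\Rs(O_1)$ is invariant under the modular group of $\Rs(W)$ and has $\Omega$ as a cyclic vector. So $\Rs(O_1) = \Rs(W)$ by Takesaki's theorem \cite{Tak}. Hence $\Rs(O_2)$ lies in the center of $\Rs(W)$. Having a cyclic vector, it is maximal abelian. Therefore
$$ \Rs(W) = \Rs(W)' = J_W \Rs(W) J_W = \Rs(W') \, , $$
contradicting (a).
\end{proof}

Both space--times in Theorem \ref{stable} do occur, by the Bisognano--Wichmann theorem \cite{BW} and its de Sitter counterpart \cite{BoBu}, cf.\ \cite{BDFS}.

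Let us finally mark the limits of these results. We have not classified the conformally flat space--times with non--isometric reflections. Global hyperbolicity excludes anti-de Sitter space, and the proofs of Propositions \ref{product} and \ref{conformal} require $d \geq 4$. We have also assumed that the conjugations act by point transformations reversing the time orientation. The proper Robertson--Walker examples of \cite{BMS} are not of this kind. Theorem \ref{main} shows that such a weakening cannot be avoided if the selection criterion is to be used on generic space--times: apart from the conformally flat case, a pointwise action confines it to the products (\ref{model}), up to coverings and conformal rescalings.

\end{document}
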